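\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dg}[1]{^{\langle #1\rangle}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[A short proof of the $q$-Painlev\'e-Heun correspondence]
{A short proof of the degenerations of the Ruijsenaars-van Diejen operator and the $q$-Painlev\'e-Heun correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Takemura obtained four degenerations of the Ruijsenaars-van Diejen operator and related three of them to $q$-Painlev\'e equations.
We give a short proof of these results.
The singular limits follow, for any number of variables, from the first Taylor coefficient of one even rational function, and the relation with the $q$-Painlev\'e equations follows from Liouville's theorem.
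\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simpler proof of a difference analogue, due to Takemura \cite{T}, of the relation between the Heun equation and the Painlev\'e VI equation.

We first recall the differential case.
Painlev\'e VI describes the monodromy preserving deformation of a second order Fuchsian equation which has the singularities $0,1,t,\infty$ and one apparent singularity.
If the apparent singularity is moved to one of the other four, the linear equation becomes Heun's equation
\begin{equation}
\frac{d^2y}{dz^2}+\Big(\frac{\gamma}{z}+\frac{\delta}{z-1}+\frac{\epsilon}{z-t}\Big)\frac{dy}{dz}+\frac{\alpha\beta z-B}{z(z-1)(z-t)}\,y=0,
\label{eq:Heun}
\end{equation}
where $\gamma+\delta+\epsilon=\alpha+\beta+1$.
The remaining dependent variable of the Painlev\'e system survives in the accessory parameter $B$.

In the difference case one starts from the Ruijsenaars-van Diejen operator $A\dg0$ \cite{vD0,RuiN}, a difference operator in $N$ variables whose coefficients are built from theta functions.
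The results of sections 2--4 of \cite{T} may be collected as follows. The precise formulas are in the propositions indicated.

\begin{thm}[Takemura]\label{thm:main}
{\rm (i)} For every $N$ there are four successive degenerations
$A\dg0\to A\dg1\to A\dg2\to A\dg3\to A\dg4$
{\rm (}Propositions \ref{prop:1}--\ref{prop:4}{\rm )}.

{\rm (ii)} For $N=1$, the equation $A\dg4y=Ey$ tends to Heun's equation as $q\to1$ {\rm (}Proposition \ref{prop:Heun}{\rm )}.

{\rm (iii)} For $N=1$, the eigenvalue equations of $A\dg4$, $A\dg3$ and $A\dg2$ are specializations of the linear equations of Jimbo-Sakai \cite{JS} and Yamada \cite{Y} for the $q$-Painlev\'e equations of types $D_5^{(1)}$, $E_6^{(1)}$ and $E_7^{(1)}$.
The eigenvalue corresponds to the remaining dependent variable {\rm (}Propositions \ref{prop:D5}--\ref{prop:E6}{\rm )}.
\end{thm}

As noted in \cite{T}, the first two limits essentially go back to van Diejen \cite{vD}.
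The equation in (ii) was already considered by Hahn \cite{Hahn}.
Sasaki, Takagi and Takemura \cite{SST} extended (iii), by direct calculation, to other specializations and to type $E_8^{(1)}$, and Noumi, Ruijsenaars and Yamada \cite{NRY} proved its elliptic counterpart.
Tsujimoto, Vinet and Zhedanov \cite{TVZ1,TVZ2} characterized $A\dg1$ and $A\dg2$ for $N=1$ by raising properties, and the first limit for $N=1$ is restated in \cite[Appendix A]{TVZ1}.

The work in (i) lies in the zeroth order term of the operator, which we call the potential.
In the first two limits its summands diverge.
In \cite{T} they are expanded one by one for $N=1$ until the divergences cancel, and the formulas for general $N$ are stated by analogy.
We observe that in both limits the divergent part is a value of the same \emph{even} function $G(w)$, divided by $w^2$.
The cancellations are then automatic, and a single Taylor coefficient (Lemma \ref{lem:G}) gives both limits for all $N$.
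The last two limits are rescalings of this coefficient.

The work in (iii) is to expand the potential of the specialized linear equation.
We avoid this by showing that it differs from the expected potential by a rational function without poles.
One evaluation then gives the eigenvalue in closed form.
Comparison of poles is also the method of \cite{NRY} in the elliptic case.
That the potentials are fixed, up to a constant, by conditions at $0$ and $\infty$ was shown in \cite{TqH}.
The proofs below use no result of the papers cited, only their definitions.

Section \ref{sec:deg} proves (i) and (ii), section \ref{sec:Lax} proves (iii), and section \ref{sec:disc} contains closing remarks.

\section{Degenerations of the Ruijsenaars-van Diejen operator}\label{sec:deg}

\subsection{The operator}
Let $0<|p|,|s|<1$, $q=s^2$ and $\tau\neq0,1,q$. Set
\[
\sigma=s+s^{-1},\qquad c=\tau/s+s/\tau-\sigma=s\tau^{-1}(1-\tau)(1-\tau/q),
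\]
\[
\theta(y)=\prod_{k\ge0}(1-p^{2k}y)(1-p^{2k+2}/y),\qquad
\Phi(y)=\frac{\theta(\tau y/s)\theta(sy/\tau)}{\theta(y/s)\theta(sy)}.
\]
All operators in this section have the form
\[
A=\sum_{j=1}^N(V_jT_j^{-1}+W_jT_j)+U ,
\]
where $T_j$ replaces $x_j$ by $qx_j$.
Convergence of operators means convergence of their coefficients outside the poles. It implies convergence of $Af$ for every function $f$.

Let $u_1,\dots,u_8$ be non-zero and $P^2=u_1\cdots u_8$.
The Ruijsenaars-van Diejen operator $A\dg0$ is defined by $W_j\dg0(x)=V_j\dg0(x^{-1})$ and
\begin{align}
V_j\dg0&=\frac{\prod_{n=1}^8\theta(su_n/x_j)}{\theta(x_j^{-2})\theta(qx_j^{-2})}
\prod_{k\ne j}\frac{\theta(\tau x_k/x_j)\,\theta(\tau/(x_jx_k))}{\theta(x_k/x_j)\,\theta(1/(x_jx_k))},\label{eq:V0}\\
U\dg0&=\frac{\tau^N}{2\theta(\tau)\theta(\tau/q)}\sum_{w=\pm1,\pm p}k_w\Big\{\prod_{j=1}^N\Phi(wx_j)-\Phi(1)^N\Big\},\label{eq:U0}
\end{align}
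where $k_{\pm1}=\prod_n\theta(\pm u_n)$ and $k_{\pm p}=Pp^{-2}\prod_n\theta(\pm pu_n)$.

This is the operator of \cite[section 4]{T} in multiplicative notation (compare \cite{AN}).
The dictionary is
\[
p=q_+,\quad s=q_-,\quad \tau=e^{2\pi i\mu},\quad x_j=e^{2\pi iz_j},\quad u_n=e^{2\pi i\tilde h_n},\quad P=e^{\pi i\sum\tilde h_n},
\]
with $R_+(z-ia_+/2)=\theta(e^{2\pi iz})$.
By $\theta(p^2/y)=\theta(y)=-y\theta(1/y)$, the quantities $p_{t,+}$ and ${\mathcal E}_{t,+}(\mu;z_j)$ of \cite{T} are $k_w$ and $\tau\Phi(wx_j)$, where $w=1,-1,p,-p$ for $t=0,1,2,3$.

For a rational function $\gamma$, we write $A^{[\gamma]}$ for the operator with the coefficients
\[
V_j/\gamma(x_j/q),\qquad \gamma(x_j)W_j,\qquad U .
\]
It is the gauge transform $\Psi^{-1}A\Psi$, where $\Psi=\prod_j\psi(x_j)$ and $\psi(qx)=\gamma(x)\psi(x)$.
In each limit below we combine the gauge transformations which \cite{T} performs before and after that limit. Our $\ep$ is $e^{-2\pi R}$ there.

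\subsection{An even function}
Let $\varphi$ be the value of $\Phi$ at $p=0$, that is,
\begin{equation}
\varphi(y)=1-\frac{cy}{1-\sigma y+y^2}=1+\frac{c/s}{(1-y/s)(1-1/(sy))}.
\label{eq:phi}
\end{equation}
For two finite lists $a=(a_n)$ and $y=(y_j)$ of any lengths, define
\begin{align}
G(w;a;y)&=\frac1{2c}\sum_{\pm}\prod_n(1\mp wa_n)\Big\{\prod_j\varphi(\pm wy_j)-1\Big\},\label{eq:G}\\
Q(a;y)&=\sum_na_n\sum_jy_j-\sigma\sum_jy_j^2+c\sum_{j<k}y_jy_k .\label{eq:Q}
\end{align}
A comma joins two lists, and $a^{-1}$ is the list of inverses.
Note that $Q$ is a quadratic form in $(a,y)$ and that zero entries do not affect it.

\begin{lemma}\label{lem:G}
As $w\to0$, we have $G(w;a;y)=Q(a;y)w^2+O(w^4)$.
\end{lemma}
\begin{proof}
Since $\varphi(y)=1-cy-c\sigma y^2+O(y^3)$, we have
\[
\frac1c\Big\{\prod_j\varphi(wy_j)-1\Big\}=-w\sum_jy_j+w^2\Big(c\sum_{j<k}y_jy_k-\sigma\sum_jy_j^2\Big)+O(w^3).
\]
Multiply by $\prod_n(1-wa_n)=1-w\sum_na_n+O(w^2)$ and take the even part.
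\end{proof}

\subsection{First degeneration}
Let $V_j\dg1$ and $W_j\dg1$ be obtained from $V_j\dg0$ and $W_j\dg0$ by replacing every $\theta(y)$ with $1-y$, and set
\begin{equation}
U\dg1=s\tau^{N-1}\big\{G(1;u;x)+P\,Q(u,u^{-1};x,x^{-1})\big\}.
\label{eq:U1}
\end{equation}

\begin{prop}\label{prop:1}
As $p\to0$, we have $A\dg0+K\to A\dg1$, where $K$ is the constant
\[
K=\frac{\tau^N(\Phi(1)^N-1)}{2\theta(\tau)\theta(\tau/q)}\sum_{w=\pm1,\pm p}k_w .
\]
\end{prop}
\begin{proof}
The limits of $V_j\dg0$ and $W_j\dg0$ are clear.
Let $\cG(w)$ be $G(w;u;x)$ with $1\mp wu_n$ replaced by $\theta(\pm wu_n)$ and $\varphi$ replaced by $\Phi$. Then Eq.(\ref{eq:U0}) reads
\[
U\dg0+K=\frac{c\tau^N}{\theta(\tau)\theta(\tau/q)}\big\{\cG(1)+Pp^{-2}\cG(p)\big\}.
\]
The prefactor tends to $s\tau^{N-1}$, and $\cG(1)\to G(1;u;x)$.
The product defining $\theta$ gives
\[
\theta(py)=(1-py)(1-p/y)+O(p^3),\qquad \Phi(py)=\varphi(py)\varphi(p/y)+O(p^3).
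\]
Hence $\cG(p)=G(p;u,u^{-1};x,x^{-1})+O(p^3)$, and Lemma \ref{lem:G} applies.
\end{proof}

By Eqs.(\ref{eq:phi})--(\ref{eq:Q}), $U\dg1$ is the potential of \cite[Proposition 4.1]{T} up to an additive constant.

For $N=1$, \cite[Proposition 2.1]{T} also specifies the constant, and we recover it now.
The potential used there is
\begin{align*}
U\dg1-scP={}&\sum_\pm\frac{\prod_n(1\mp u_n)}{2(1\mp x/s)(1\mp1/(sx))}\\
&+sP\Big\{(x+x^{-1})\sum_n(u_n+u_n^{-1})-\sigma(x^2+x^{-2})\Big\},
\end{align*}
so the counterterm is $K-scP$.
Put $b=(1-1/s)^{-2}=s/(\sigma-2)$.
From $\Phi(1)=\varphi(1)\varphi(p^2)^2+O(p^4)$ we get
\[
\frac{\tau(\Phi(1)-1)}{\theta(\tau)\theta(\tau/q)}
=\frac{b-2(s+cb)p^2}{1-\sigma(\sigma+c)p^2}+O(p^4)=b+(4b+s\sigma+sc)p^2+O(p^4).
\]
Moreover $\frac12\sum_wk_w=Pp^{-2}+Pe+\frac12\sum_\pm\prod_n(1\mp u_n)+O(p)$, where
\[
e=8+\sum_{n<m}(u_n+u_n^{-1})(u_m+u_m^{-1})
\]
is the second elementary symmetric function of $(u,u^{-1})$.
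Therefore $K-scP=bPp^{-2}+C+O(p)$ with
\begin{equation}
C=s\sigma P+b\Big\{(e+4)P+\frac12\sum_\pm\prod_n(1\mp u_n)\Big\}.
\label{eq:C}
\end{equation}
(In the formula for $C$ printed in \cite{T}, the factor $P$ also multiplies the last sum. This is a misprint, since the factor is absent where that sum is computed there.)

\subsection{Second degeneration}
From now on $h=(h_1,\dots,h_4)$ and $l=(l_1,\dots,l_4)$ have non-zero entries, and
\[
H=\prod_{n=1}^4h_n,\qquad L=\prod_{n=1}^4l_n,\qquad \Pi^2=HL,\qquad
D_j^{\pm}=\prod_{k\ne j}\frac{x_j-\tau^{\pm1}x_k}{x_j-x_k}.
\]
Define $A\dg2$ by
\begin{gather*}
V_j\dg2=x_j^{-2}D_j^+\prod_{n=1}^4(x_j-sh_n),\qquad
W_j\dg2=x_j^{-2}D_j^-\prod_{n=1}^4(x_j-l_n/s),\\
U\dg2=Q(h,l;x)+\Pi\,Q(h^{-1},l^{-1};x^{-1}).
\end{gather*}

\begin{prop}\label{prop:2}
In $A\dg1$, replace $x$ by $\ep x$ and put $u=(\ep h,\ep^{-1}l^{-1})$, $P=\Pi/L$.
Let $\gamma(x)=s^{-3}\ep^{-2}x^{-2}$. Then, as $\ep\to0$,
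\[
\frac{\ep^2L}{s\tau^{N-1}}\,(A\dg1)^{[\gamma]}\to A\dg2 .
\]
\end{prop}
\begin{proof}
Taking the leading term of each factor, we have
\[
V_j\dg1\sim\frac{q\tau^{N-1}}{\ep^4L}\,x_j^{-2}V_j\dg2,\qquad
W_j\dg1\sim\frac{q^2\tau^{N-1}}{L}\,x_j^2W_j\dg2 ,
\]
which gives the shift coefficients.
Next,
\[
L\prod_{n=1}^8(1\mp u_n)=\ep^{-4}\prod_{n=1}^4(1\mp\ep h_n)(1\mp\ep l_n).
\]
Hence the rescaled potential is exactly
\[
\ep^{-2}G(\ep;h,l;x)+\Pi\,Q(\ep^2h,l^{-1},h^{-1},\ep^2l\,;\,\ep^2x,x^{-1}).
\]
It tends to $U\dg2$ by Lemma \ref{lem:G}.
\end{proof}

Note that with the normalization in Eq.(\ref{eq:U1}) no constant has to be subtracted in this limit, for any $N$.

\subsection{Third degeneration}
Put $Z=\Pi(h_3^{-1}+h_4^{-1})$ and define $A\dg3$ by
\begin{gather*}
V_j\dg3=D_j^+(x_j-sh_1)(x_j-sh_2),\qquad W_j\dg3=W_j\dg2,\\
U\dg3=Q(h_1,h_2,l;x)+Z\sum_jx_j^{-1}.
\end{gather*}

\begin{prop}\label{prop:3}
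In $A\dg2$, multiply $x,h_1,h_2,l$ by $\ep^{-1}$, multiply $h_3,h_4$ by $\ep$ and multiply $\Pi$ by $\ep^{-2}$.
Then $\ep^2A\dg2\to A\dg3$ as $\ep\to0$.
\end{prop}
\begin{proof}
The operator $A\dg2$ is homogeneous of degree $2$ when $x,h,l$ have degree $1$ and $\Pi$ has degree $4$.
So the operator in question is $A\dg2$ with $h_3,h_4,\Pi$ multiplied by $\ep^2$.
Its coefficients are polynomials in $\ep$, and at $\ep=0$ they are those of $A\dg3$.
\end{proof}

\subsection{Fourth degeneration and the limit to Heun's equation}
Define $A\dg4$ by
\begin{gather*}
V_j\dg4=x_j^{-1}V_j\dg3,\qquad
W_j\dg4=l_3l_4\,x_j^{-1}D_j^-(x_j-l_1/s)(x_j-l_2/s),\\
U\dg4=-(l_3+l_4)\sum_jx_j-Z\sum_jx_j^{-1}.
\end{gather*}

\begin{prop}\label{prop:4}
In $A\dg3$, multiply $x,h,l_1,l_2$ by $\ep$, multiply $l_3,l_4$ by $\ep^{-1}$ and multiply $\Pi$ by $\ep^2$.
Let $\gamma(x)=-q\ep^2x$.
Then $-(A\dg3)^{[\gamma]}\to A\dg4$ as $\ep\to0$.
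\end{prop}
\begin{proof}
The three coefficients of $-(A\dg3)^{[\gamma]}$ are
\[
V_j\dg4,\qquad W_j\dg4\prod_{n=3}^4(1-s\ep^2x_j/l_n),\qquad U\dg4-\ep^2Q(h_1,h_2,l_1,l_2;x).\qedhere
\]
\end{proof}

(The prefactor $e^{-4\pi R}$ in the statement of \cite[Proposition 2.4]{T} should be omitted, as it is in the proof there.)

In the rest of the paper $N=1$, and we drop the index $j$.
Let $t_1,t_2$ be distinct and non-zero, $t_3=t_4=1$, and put
\[
h_n=t_nq^{\eta_n},\qquad l_n=t_nq^{\lambda_n},\qquad \Pi=t_1t_2q^{\sum_n(\eta_n+\lambda_n)/2},
\]
\[
\nu_\pm=1+\frac12\Big\{\eta_1+\eta_2-\sum_{n=1}^4\lambda_n\pm(\eta_3-\eta_4)\Big\},\qquad
E'=E+\sum_{i=1}^2(sh_i+l_il_3l_4/s).
\]

\begin{prop}\label{prop:Heun}
Let $q\to1$ and $(q-1)^{-2}E'\to B'$.
Then $(q-1)^{-2}x(A\dg4-E)$, acting on holomorphic functions, tends to a Fuchsian operator with the Riemann scheme
\[
\begin{pmatrix}
x=0&x=t_1&x=t_2&x=\infty\\
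\nu_+&0&0&\lambda_3\\
\nu_-&\lambda_1-\eta_1&\lambda_2-\eta_2&\lambda_4
\end{pmatrix}
\]
and the accessory parameter $B'$.
Hence the substitution $y=x^{\nu_-}\tilde y(x/t_1)$ turns the limit equation into Eq.{\rm(\ref{eq:Heun})} with $t=t_2/t_1$.
\end{prop}
\begin{proof}
Write $[\alpha,\beta]=T^{-1}(1-q^\alpha T)(1-q^\beta T)$ and $\delta_i=\lambda_i-\eta_i+\lambda_3+\lambda_4-1$.
Sorting by powers of $x$ gives
\[
x(A\dg4-E)=x^2[\lambda_3,\lambda_4]-x\Big\{\sum_{i=1}^2sh_i[0,\delta_i]+E'\Big\}+qh_1h_2[-\nu_+,-\nu_-].
\]
With $\vartheta=x\,d/dx$ we have $(q-1)^{-2}[\alpha,\beta]\to(\vartheta+\alpha)(\vartheta+\beta)$, so the limit is
\[
x^2(\vartheta+\lambda_3)(\vartheta+\lambda_4)-x\Big\{\sum_{i=1}^2t_i\vartheta(\vartheta+\delta_i)+B'\Big\}+t_1t_2(\vartheta-\nu_+)(\vartheta-\nu_-).
\]
This displays the exponents at $0$ and $\infty$.
The coefficient of $\vartheta^2$ is $(x-t_1)(x-t_2)$, and that of $\vartheta$ equals $(1-\lambda_1+\eta_1)t_1(t_1-t_2)$ at $x=t_1$.
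This gives the exponents at $t_1$, and by symmetry those at $t_2$.
\end{proof}

\section{Linear equations of the $q$-Painlev\'e equations}\label{sec:Lax}

In this section $f$ and $g$ are the dependent variables of a $q$-Painlev\'e equation and $t$ is its independent variable.
We specialize $f$. All other parameters are generic, subject to the relations stated.
In each case the eigenvalue turns out to be a non-constant linear fractional function of $g$.

\subsection{Type $D_5^{(1)}$}
The linear system of Jimbo and Sakai \cite{JS} is $Y(qx)=M(x)Y(x)$.
Here $M=(m_{ij})$ is a quadratic polynomial with leading coefficient ${\rm diag}(\kappa_1,\kappa_2)$, the eigenvalues of $M(0)$ are $t\theta_1,t\theta_2$, and
\[
\det M(x)=\kappa_1\kappa_2\gamma(x)(x-a_3)(x-a_4),\qquad \gamma(x)=(x-ta_1)(x-ta_2).
\]
In particular $\theta_1\theta_2=\kappa_1\kappa_2a_1a_2a_3a_4$.
The variable $f$ is the zero of the linear polynomial $m_{12}$, and $g$ is defined by $m_{11}(f)=\gamma(f)/(qg)$.
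Elimination of $Y_2$ gives $\cL_5Y_1=0$, where
\[
\cL_5=T-d(x)+\frac{x-f}{x/q-f}\det M(x/q)\,T^{-1},\qquad
d(x)=m_{11}(x)+\frac{x-f}{x/q-f}\,m_{22}(x/q).
\]

\begin{prop}\label{prop:D5}
Let $f=a_3$ and
\[
h=(a_3/s,\,sa_4,\,1/\theta_1,\,1/\theta_2),\quad
l=(sta_1,\,sta_2,\,1/\kappa_1,\,q/\kappa_2),\quad \Pi=tl_3l_4 .
\]
Then $l_3l_4x^{-1}\cL_5^{[\gamma]}=A\dg4-E$, where $E=U\dg4(a_3)+W\dg4(a_3)/(qg)$.
\end{prop}
\begin{proof}
The relation $\Pi^2=HL$ and the equality of the shift coefficients follow by substitution.
We have $m_{11}(f)m_{22}(f)=\det M(f)=0$ and $m_{11}(f)\ne0$, so $m_{22}(f)=0$.
Hence $d$ is a quadratic polynomial.
Its leading coefficient is $\kappa_1+\kappa_2/q$, and $d(0)={\rm tr}\,M(0)=t(\theta_1+\theta_2)$.
Thus $U\dg4+l_3l_4d(x)/x$ is a constant $E$.
Its value follows from $d(f)=m_{11}(f)$.
\end{proof}

\subsection{Type $E_7^{(1)}$}
Assume $qb_1b_2b_3b_4=b_5b_6b_7b_8$ and put
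\[
B_1(x)=\prod_{n=1}^4(1-b_nx),\qquad B_2(x)=\prod_{n=5}^8(1-b_nx).
\]
Yamada's linear equation \cite[section 5.1]{Y} is $\cL_7y=0$, where
\begin{align*}
\cL_7={}&\frac{B_2(t/x)}{t^2(f-x)}\Big[T-\frac{t^2(1-gx)}{t^2-gx}\Big]
+\frac{t^2B_1(q/x)}{q(fq-x)}\Big[T^{-1}-\frac{qt^2-gx}{t^2(q-gx)}\Big]\\
&+\frac{1-t^2}{gx^2}\Big[\frac{qB_1(g)}{(fg-1)(gx-q)}-\frac{t^4B_2(g/t)}{(fg-t^2)(gx-t^2)}\Big].
\end{align*}
Here and in the next subsection we set
\begin{equation}
\begin{gathered}
f=b_1,\qquad h=(b_1/s,\,sb_2,\,sb_3,\,sb_4),\qquad l=st\,(b_5,b_6,b_7,b_8),\\
\Pi=qt^2H=L/(qt^2).
\end{gathered}
\label{eq:par}
\end{equation}

\begin{prop}\label{prop:E7}
We have $sx^2(f-x)\cL_7^{[t^2/s]}=A\dg2-E$, where
\[
E=U\dg2(b_1)+sW\dg2(b_1)\,\frac{b_1g-1}{b_1g-t^2}.
\]
\end{prop}
\begin{proof}
We drop the superscript $\langle2\rangle$. By Eq.(\ref{eq:par}),
\[
V=x^2B_1(q/x)\frac{x-f}{x-qf},\qquad W=x^2B_2(t/x).
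\]
Put $\xi=t^2/g$, $\xi'=q/g$, $k=s(1-t^2)/g$ and
\[
r(x)=s\,\frac{gx-1}{gx-t^2}=s-\frac{k}{x-\xi},\qquad\mbox{so that}\quad \frac1{r(x/q)}=\frac1s+\frac{k}{x-\xi'}.
\]
The three terms of $\cL_7$ give, in the same order,
\begin{equation}
sx^2(f-x)\cL_7^{[t^2/s]}=W\,[T-r(x)]+V\Big[T^{-1}-\frac1{r(x/q)}\Big]+S,
\label{eq:Ric}
\end{equation}
\[
S=k(f-x)\Big\{\frac{V(\xi')}{(f-\xi')(x-\xi')}-\frac{W(\xi)}{(f-\xi)(x-\xi)}\Big\}.
\]
This operator is $A\dg2-E(x)$ with
\[
E(x)=U+Wr(x)+V/r(x/q)-S .
\]
We show that $E(x)$ has no pole.
The residues at $\xi$ and $\xi'$ cancel by the form of $S$, and $S$ is bounded at $0$ and $\infty$.

At $\infty$, write $r(x)=s(1+\beta/x+\cdots)$. Up to bounded terms,
\[
Wr(x)=sx^2+\Big(s\beta-\sum l_n\Big)x,\qquad
\frac{V}{r(x/q)}=\frac{x^2}{s}-\Big(s\beta+\sum h_n\Big)x .
\]
The sum is $-Q(h,l;x)$, whatever $\beta$ is.
At $0$, write $r(x)=st^{-2}(1+\beta'x+\cdots)$ and use the two expressions for $\Pi$ in Eq.(\ref{eq:par}). Up to bounded terms,
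\[
Wr(x)=\frac{\Pi}{sx^2}+\Big(\frac{\beta'}{s}-\sum l_n^{-1}\Big)\frac{\Pi}{x},\qquad
\frac{V}{r(x/q)}=\frac{s\Pi}{x^2}-\Big(\frac{\beta'}{s}+\sum h_n^{-1}\Big)\frac{\Pi}{x}.
\]
The sum is $-\Pi\,Q(h^{-1},l^{-1};x^{-1})$.
These two sums cancel the poles of $U$.

Hence $E(x)$ is constant.
Since $V(f)=S(f)=0$, it equals $U(f)+W(f)r(f)$.
\end{proof}

\subsection{Type $E_6^{(1)}$}
Yamada's linear equation \cite[section 5.2]{Y} is $\cL_6y=0$, where
\begin{align*}
\cL_6={}&\frac{(b_5t-x)(b_6t-x)}{t^2x^2(f-x)}\Big[T-\frac{t^2(gx-1)}{gx}\Big]
+\frac{t^2B_1(q/x)}{q(fq-x)}\Big[T^{-1}-\frac{gx}{t^2(gx-q)}\Big]\\
&+\frac1{gx^2}\Big[\frac{qB_1(g)}{(fg-1)(gx-q)}-\frac{b_5b_6(b_7g-t)(b_8g-t)}{fx}\Big].
\end{align*}
(In the copy of this equation in \cite{T}, the factor $q$ in front of $B_1(g)$ is misprinted as $t^2$.)
Replacing $s$ by $s^{-1}$, hence $q$ by $q^{-1}$, and exchanging $h$ with $l$ in $A\dg3$, we obtain the operator
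$\check A\dg3=V\dg2T^{-1}+\check WT+\check U$ with
\[
\check W=(x-l_1/s)(x-l_2/s),\qquad \check U=Q(h,l_1,l_2;x)+\Pi(l_3^{-1}+l_4^{-1})x^{-1}.
\]

\begin{prop}\label{prop:E6}
We have $sx^2(f-x)\cL_6^{[t^2/s]}=\check A\dg3-E$, where
\[
E=\check U(b_1)+s\check W(b_1)\Big(1-\frac1{b_1g}\Big).
\]
\end{prop}
\begin{proof}
In Proposition \ref{prop:E7} we make the substitution used in \cite{Y},
\[
(t,b_5,b_6,b_7,b_8)\mapsto(\ep t,\,b_5/\ep,\,b_6/\ep,\,\ep b_7,\,\ep b_8),
\]
and let $\ep\to0$. Then
\[
W\to\check W,\qquad r(x)\to s\,\frac{gx-1}{gx},\qquad t^4B_2(g/t)\to b_5b_6g^2(b_7g-t)(b_8g-t).
\]
So the operator in Eq.(\ref{eq:Ric}) tends term by term to $sx^2(f-x)\cL_6^{[t^2/s]}$.
In $A\dg2$, the substitution only multiplies $l_3,l_4,\Pi$ by $\ep^2$.
As in the proof of Proposition \ref{prop:3}, we get $A\dg2\to\check A\dg3$, and the eigenvalue tends to the stated value.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

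\section{Discussion}\label{sec:disc}

The four half periods enter Eq.(\ref{eq:U0}) in two pairs $\pm w$.
The first degeneration applies Lemma \ref{lem:G} to the pair $\pm p$, and the second applies it to the pair $\pm1$.
This explains why $U\dg2$ consists of two copies of one quadratic form, and why the number of variables plays no role in the proofs.

We have not treated the linear equations of type $E_8^{(1)}$, which are not part of Theorem \ref{thm:main}; for these see \cite{SST,NRY}.
It would be interesting to know whether Eq.(\ref{eq:Ric}) has an analogue for $N>1$ which comes from a deformation problem.
The corresponding question in the elliptic case is raised in \cite{NRY}.

\end{document}
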